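\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\Ci}{\mathrm{Ci}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lz}{\lessapprox}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Scattering on a deformed leaky wire: bending loss\\ and the range of the one-dimensional approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small We study guided waves of $-\Delta-\alpha\delta(x-\Gamma)$ in $L^2(\R^2)$, where $\Gamma$ is a local deformation of a line. The transmission and reflection amplitudes are constructed for every momentum $k>0$, including positive energies, at which the wire radiates. For a smooth curve of curvature $\kappa$ we find their asymptotics as $\alpha\to\infty$, uniformly in $k_0\le k\le\alpha^{2-\varepsilon}$. The one-dimensional approximation conjectured by Exner and Kondej holds for $k=o(\alpha^{4/3})$ and fails at the order $\alpha^{4/3}$. The probability of staying on the wire drops from one to zero at $k^2=\alpha^3/(6\|\kappa\|_\infty\ln\alpha)$. For a general curve a small set of positive energies is excluded; none is excluded if any two tangents make an acute angle.}
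\end{quote}

\section{Introduction}

A quantum wire out of which the particle can tunnel is commonly modelled by the operator
\begin{equation}
H=-\Delta-\alpha\delta(x-\Gamma),\qquad\alpha>0,
\end{equation}
in $L^2(\R^2)$, see \cite{BEKS,Ex}. Throughout we put $b=\alpha/2$. The straight wire $\Sigma=\R\times\{0\}$ carries, for each $k>0$, the guided waves
\begin{equation}
\omega^\pm(x)=\e^{\pm ikx_1}\xi(x_2),\qquad \xi(y)=b^{1/2}\e^{-b|y|},
\end{equation}
of energy $\lambda=k^2-b^2$.

Exner and Kondej \cite{EK} treated sets $\Gamma$ which differ from $\Sigma$ in a compact region. They proved that the wave operators exist and found the transmission and reflection amplitudes $\cT,\cR$ for $\lambda<0$, leaving positive energies open. Guided by the eigenvalue asymptotics of \cite{EY}, they also conjectured that for a smooth curve, a fixed $k$ and $\alpha\to\infty$, these amplitudes approach the amplitudes $\cT_K,\cR_K$ of
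$$K=-\frac{\dd^2}{\dd s^2}-\frac14\kappa(s)^2,$$
where $\kappa$ is the curvature. Later work has dealt with wave operators for asymptotically straight curves at negative energies \cite{Di} and for wires in $\R^3$ \cite{EK2}. Stationary scattering theory has been developed for a deformed repulsive plane \cite{CFP} and for a perturbed impedance half-space \cite{Wa}. These results concern a fixed coupling.

Our aim is to follow the guided wave into the positive spectrum and to find where the one-dimensional picture ends. The main result, Theorem~\ref{main}, says that for a $C^\infty$ curve
\begin{equation}\label{intro}
\cT=\e^{ik\ell+i\Phi}\,\cT_K(k)\exp\Big(-\frac{\alpha^2}{8k}\int_\R\e^{-\alpha^3/(12k^2|\kappa(s)|)}\dd s\Big)+o(1)
\end{equation}
and $\cR=\cR_K(k)+o(1)$, uniformly in $k_0\le k\le\alpha^{2-\varepsilon}$. Here $\ell$ is the excess length of $\Gamma$ and $\Phi$ is an explicit real phase. If the tangent of $\Gamma$ turns by a right angle or more, we have to omit a set of positive energies of vanishing relative measure. The formula contains the conjectured limit and shows that it persists up to $k=o(\alpha^{4/3})$, far into the positive spectrum. It also exhibits a sharp threshold, $k^2=\alpha^3/(6\|\kappa\|_\infty\ln\alpha)$, beyond which the particle leaves the wire. The exponent $2$ in the range of $k$ cannot be increased.

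The mechanism is the one known in optics as bending loss: the centrifugal force turns the transverse bound state into a Stark resonance. Exponential loss rates, and the recipe of integrating them along the guide, have long been used on a formal level \cite{Ma1,Ma2,Be}. The $\delta$ well in a constant field is also a classical solvable model \cite{Lu}. What has to be proved here is that the recipe describes the true scattering amplitudes, although the radiation emitted by a locally deformed line meets the wire again, possibly at very small angles.

In Sec.~\ref{s2} we extend the S-matrix theorem of \cite{EK} to all energies. Sec.~\ref{s3} contains a priori estimates. In Sec.~\ref{s4} we build an approximate solution, and in Sec.~\ref{s5} we show that its radiation is not recaptured. The main theorem is stated and proved in Sec.~\ref{s6}.

\section{Scattering at all energies}\label{s2}

\subsection{The Hamiltonian and outgoing solutions}

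In this section we assume only that
\begin{description}
\item[(a1)] $\Gamma$ coincides with $\Sigma$ outside a compact set, and it is a finite union of simple $C^1$ arcs and half-lines meeting at most at their endpoints.
\end{description}
The operator $H$ is defined by the closed form $\mathfrak a(u,v)=(\nabla u,\nabla v)-\alpha(u,v)_{L^2(\Gamma)}$ on $H^1(\R^2)$, see \cite{BEKS}. We also apply it to $H^1_{\rm loc}$ functions in the sense of distributions. Let $\Lambda=\Gamma\triangle\Sigma$, and let $\varsigma=1$ on $\Gamma\setminus\Sigma$ and $\varsigma=-1$ on $\Sigma\setminus\Gamma$. Then $H=H_\Sigma-V$ with $V=\alpha\varsigma\delta_\Lambda$. We write $\la F,v\ra=\int Fv$ for the bilinear pairing, $\la x\ra=(1+|x|^2)^{1/2}$, and $\mu=\sqrt{\lambda+i0}$.

Let $G(x)=\frac i4H_0^{(1)}(\mu|x|)$ and $Z=|x_2|+|y_2|$. The Green function of $H_\Sigma$ is
\begin{equation}\label{green}
G_\Sigma(x,y)=G(x-y)-b\int_0^\infty\!\e^{-bt}G(x_1-y_1,Z-t)\,\dd t+\frac{ib}{2k}\e^{ik|x_1-y_1|-bZ}.
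\end{equation}
Indeed, for $\operatorname{Im}\lambda>0$ its Fourier transform in $x_1-y_1$ is
\begin{equation}\label{fourier}
\frac1{2\tau}\Big(\e^{-\tau|x_2-y_2|}+\frac{b\,\e^{-\tau Z}}{\tau-b}\Big),\qquad\tau=(p_1^2-\lambda)^{1/2},
\end{equation}
and the second summand equals $-\frac b{2\tau}\int_0^\infty\e^{-bt-\tau|Z-t|}\dd t+b\e^{-bZ}/(p_1^2-k^2)$. Formula (\ref{green}) extends continuously to all $\lambda>-b^2$; at $\lambda=0$ the terms with $\ln\mu$ cancel.

By a \emph{source} we mean the sum of a function in $\bigcap_N\la x\ra^{-N}L^2$ and of $L^2$ densities on finitely many bounded $C^1$ arcs. A function $w=G_\Sigma F$, with $F$ a source, is called \emph{outgoing}. The last term of (\ref{green}) contributes $a_\pm\omega^\pm$ to it as $x_1\to\pm\infty$, where $a_\pm=\frac i{2k}\la F,\omega^\mp\ra$. Conversely, let $\chi_\pm(x_1)$ be smooth steps equal to one near $\pm\infty$. If $w-\sum_\pm a_\pm\chi_\pm\omega^\pm$ decays rapidly in the $H^1$ sense and $(H_\Sigma-\lambda)w$ is a source, then $w$ is outgoing, by Green's formula.

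Suppose that $F$ has compact support. For $\lambda>0$ the Hankel asymptotics show that the first two terms of (\ref{green}) contribute $|x|^{-1/2}\e^{i\mu|x|}A(x/|x|)+O(|x|^{-3/2})$, uniformly in the direction. For $\lambda\le0$ they contribute $O(|x|^{-1})$, and we put $A=0$. These expansions may be differentiated radially. Hence, if $w$ is outgoing and $f=(H-\lambda)w\in L^2$ has compact support, Green's formula in large discs gives
\begin{equation}\label{flux}
\operatorname{Im}\int\bar fw=k\big(|a_+|^2+|a_-|^2\big)+\mu\int_{S^1}|A|^2 .
\end{equation}

\subsection{Generalized eigenfunctions}

Consider the operator $\Theta=\alpha^{-1}\varsigma-G_\Sigma$ in $L^2(\Lambda)$.

\begin{theorem}\label{all}
Assume (a1). For all $\alpha,k>0$ the equations $\Theta\sigma^\pm=\omega^\pm$ are solvable, and $\psi^\pm=\omega^\pm+G_\Sigma\sigma^\pm$ satisfy $(H-\lambda)\psi^\pm=0$. The numbers
$$\cT=1+\frac i{2k}\la\sigma^+,\omega^-\ra,\qquad\cR=\frac i{2k}\la\sigma^+,\omega^+\ra$$
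do not depend on the choice of $\sigma^+$. As $|x|\to\infty$,
$$\psi^+=1_{x_1<0}\,(\omega^++\cR\omega^-)+1_{x_1>0}\,\cT\omega^++|x|^{-1/2}\e^{i\mu|x|}A(x/|x|)+O(|x|^{-1}),$$
and $|\cT|^2+|\cR|^2+\frac\mu k\int|A|^2=1$. If $\lambda>0$, then $\Theta$ is invertible.
\end{theorem}

\begin{proof}
The kernel (\ref{green}) is Hilbert--Schmidt on $\Lambda$ and symmetric. Thus $\Theta$ is Fredholm of index zero, and its range is the annihilator of its kernel under $\la\cdot,\cdot\ra$. If $\Theta\sigma=0$, then $w=G_\Sigma\sigma$ satisfies $\sigma=Vw$ and $(H-\lambda)w=0$. By (\ref{flux}), $\la\sigma,\omega^\pm\ra=0$ and the amplitude $A$ of $w$ vanishes. This proves solvability and independence of the choice. The asymptotics of $\psi^+$ were found above, and the flux identity is obtained as (\ref{flux}) was.

Now let $\lambda>0$ and keep this $w$. We use an analyticity argument of the type known for open waveguides \cite{BDHC}. For large $x_2$ the Fourier transform of $w(\cdot,x_2)$ equals $\e^{-\tau x_2}c(p_1,\tau)/2\tau$ away from $p_1=\pm k,\pm\mu$, where
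$$c(p_1,\tau)=\int_\Lambda\e^{-ip_1y_1}\Big(\e^{\tau y_2}+\frac{b\,\e^{-\tau|y_2|}}{\tau-b}\Big)\sigma .$$
By (\ref{green}), $A(\cos t,\sin t)$ is a nonzero multiple of $c(\mu\cos t,-i\mu\sin t)$ for $0<t<\pi$. This meromorphic function of $t$ therefore vanishes identically, so the Fourier transform is supported in four points. Since $w(\cdot,x_2)$ tends to zero at infinity, $w=0$ in a half-plane.

Apart from finitely many points, each point has a neighbourhood which either misses $\Gamma$ or is divided into two parts by one arc. If $w$ vanishes on an open subset of one part, it vanishes on that part by analyticity, and hence on the arc. It then solves the free equation in the whole neighbourhood and vanishes there. By connectedness $w=0$, and so $\sigma=0$.
\end{proof}

For $\lambda<0$ these are the formulae of \cite[Thm.~3.2]{EK}, up to a sign and a numerical factor. For $\lambda>0$ the Krein formula $(H-z)^{-1}=G_\Sigma+G_\Sigma\Theta^{-1}G_\Sigma$ of \cite{EK} now shows that $(H-\lambda-i0)^{-1}f$ exists, is continuous in $\lambda$, and is the only outgoing solution of $(H-\lambda)w=f$. At any energy, such a solution satisfies $w=G_\Sigma(f+Vw)$. Pairing $f+Vw$ with $\psi^\mp=\omega^\mp+G_\Sigma V\psi^\mp$ we get
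\begin{equation}\label{recip}
a_\pm=\frac i{2k}\la f,\psi^\mp\ra .
\end{equation}

\begin{remark}\label{born}
For $k\ge\alpha$, (\ref{green}) gives $|G_\Sigma(x,y)|\le C(k|x-y|)^{-1/2}+C\alpha/k$. If $\alpha^2/k$ is small as well, the Schur test gives $\|\Theta^{-1}\|\le2\alpha$, and therefore $|\cT-1|+|\cR|\le C\alpha^2/k$.
\end{remark}

\section{A priori estimates}\label{s3}

\subsection{Smooth wires}

From now on we suppose that
\begin{description}
\item[(a2)] $\Gamma=\gamma(\R)\ne\Sigma$, where $\gamma$ is injective and $C^\infty$, $|\dot\gamma|=1$, $\gamma(s)=(s,0)$ near $-\infty$, and $\gamma(s)=(s-\ell,0)$ near $+\infty$.
\end{description}
The following condition is used only where it is mentioned:
\begin{description}
\item[(a3)] $\dot\gamma(s)\cdot\dot\gamma(t)>0$ for all $s,t$.
\end{description}
It holds, for instance, for the graph of any function with slope less than one in modulus.

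We fix $k_0>0$ and $\varepsilon\in(0,1)$, take $\alpha$ large and $k_0\le k\lesssim\alpha^{2-\varepsilon}$, and put
$$h=k/b^2\lesssim\alpha^{-\varepsilon},\qquad m(x)=\la x\ra^{-2}.$$
The constants in $\lesssim$ and $\asymp$ never depend on $\alpha$ or $k$. Note that $|\gamma(s)-\gamma(t)|\asymp|s-t|$.

Let $n$ be a unit normal, with $\dot n=\kappa\dot\gamma$. The coordinates $x=\gamma(s)+yn(s)$ have the Jacobian $J=1+\kappa y$. Choose $y_0,S$ so that they are one-to-one on $\Omega=\{|y|<y_0\}\cup\{|s|>S\}$ and $\operatorname{supp}\kappa\subset(-S,S)$. As usual \cite{EY},
\begin{equation}\label{curv}
\tilde H:=J^{1/2}HJ^{-1/2}=-\partial_sJ^{-2}\partial_s-\partial_y^2-\alpha\delta(y)+W
\end{equation}
in $\Omega$, where $W=-\kappa^2/4+O(|y|)$ vanishes for $|s|\ge S$.

\subsection{A norm for the sources}

We shall measure errors in the norm
$$\|F\|_*=k\,\|(H-\lambda-ik)^{-1}F\| .$$
Clearly $\|F\|_*\le\|F\|$ and $\|F\|_*\lesssim\alpha^C\|F\|_{H^{-1}}$. For $k$ in a unit interval of $[b,\infty)$ these norms are uniformly equivalent.

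\begin{lemma}\label{mean}
If $I\subset[b,\infty)$ is a unit interval and $F_k$ is a smooth family of sources, then
$$\int_I|\la F_k,\psi^\pm_k\ra|^2\,\dd k\lesssim\sup_I\big(\|F_k\|_*^2+\|\partial_kF_k\|_*^2\big).$$
\end{lemma}

\begin{proof}
Take a fixed $F\in C_0^\infty$. By (\ref{flux}) and (\ref{recip}),
$$|\la F,\psi^\pm_k\ra|^2\le4k\operatorname{Im}\big(F,(H-\lambda-i0)^{-1}F\big).$$
Stone's formula bounds the integral of the left side over $I$ by $2\pi\|E_H(\lambda(I))F\|^2\lesssim\|F\|_*^2$. Approximation and Fatou's lemma extend this to any fixed source. Finally, write $F_k=F_{k_1}+\int_{k_1}^k\partial_kF$ and use Minkowski's inequality.
\end{proof}

For $k\ge2b$ put $z=(\mu+iC_0/h)^2$. Let $\mathcal S$ be the operator in $L^2(\Gamma)$ whose kernel is that of $(-\Delta-z)^{-1}$. This kernel is $O((k|x-y|)^{-1/2}\e^{-C_0|x-y|/h})$, so we can fix $C_0$ such that
\begin{equation}\label{schur}
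\sup_t\int\alpha|\mathcal S(t,t')|\,\dd t'\le\tfrac12 .
\end{equation}

\begin{lemma}\label{trace}
For $k\ge2b$ and $g\in L^2(\Gamma)$ we have $\|\alpha g\delta_\Gamma\|_*^2\lesssim b^3\|g\|\,\|\alpha\mathcal Sg\|$.
\end{lemma}

\begin{proof}
Put $g_1=(1-\alpha\mathcal S)^{-1}g$. Then $v=(H-z)^{-1}g\delta_\Gamma$ equals $(-\Delta-z)^{-1}g_1\delta_\Gamma$. Hence
$$\operatorname{Im}z\,\|v\|^2=\operatorname{Im}(g_1,\mathcal Sg_1)\le4\|g\|\,\|\mathcal Sg\|.$$
Here $\operatorname{Im}z\asymp b^2$. Since $k+|z-\lambda|\lesssim b^2$, the spectral theorem gives $\|g\delta_\Gamma\|_*\lesssim b^2\|v\|$.
\end{proof}

\subsection{Resolvent bounds}

\begin{lemma}\label{low}
Fix $\lambda_0\ge0$. For large $\alpha$ and $\lambda\le\lambda_0$, every outgoing solution of $(H-\lambda)w=f\in L^2$ satisfies $\|mw\|\lesssim\|m^{-1}f\|$.
\end{lemma}

\begin{proof}
Multiply $\xi(y)$ by a fixed cut-off which is supported in $\Omega$ and equals one for $|y|\le y_0/2$ and for $|s|\ge S+1$. Normalize the product in $L^2(\dd y)$ and call it $\xi_s$. Then $Pa=J^{-1/2}a(s)\xi_s(y)$ is an isometry. Write $w=Pa+r$ with $a=P^*w$.

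If $P^*v=0$, integration by parts expresses $v(s,0)$ as the integral of $\partial_yv$ against a function which is $O(\e^{-b|y|})$ and has squared norm $(1+o(1))/2\alpha$. Therefore
\begin{equation}\label{perp}
\alpha\|m^{\pm1}v\|_\Gamma^2\le\tfrac23\|m^{\pm1}\nabla v\|^2,\qquad
b\,\|\e^{-b|y|/2}m^{\pm1}v\|_\Omega\lesssim\|m^{\pm1}\nabla v\| .
\end{equation}

Put $[a]=\|\la s\ra^{-2}a'\|+k\|\la s\ra^{-2}a\|$. Project the equation on $\xi_s$, using (\ref{curv}), (\ref{perp}) and $\int y\xi^2=0$. We find that $a$ is the outgoing solution of $(K-k^2)a=P^*f+g_0+g_1'$, where $g_0,g_1$ are supported in $|s|\le S+1$ and
$$\|g_0\|\lesssim b^{-1}\big([a]+\|m\nabla r\|\big),\qquad\|g_1\|\lesssim b^{-2}[a]+b^{-1}\|m\nabla r\| .$$
For $k\ge k_0$ the Jost solutions of $K$ are $O(1)$, their derivatives are $O(k)$, and their Wronskian has modulus at least $2k$. Hence $[a]\lesssim\|m^{-1}f\|+\|g_0\|+k\|g_1\|$. As $k\lesssim b$, we obtain
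\begin{equation}\label{aa}
[a]\lesssim\|m^{-1}f\|+\|m\nabla r\| .
\end{equation}

Next we test the equation with $v=m^2r-v_1$, where $v_1=PP^*m^2r$. By (\ref{curv}) and (\ref{perp}), $|\mathfrak a(v,Pa)|\lesssim b^{-1}[a]\,\|m^{-1}\nabla v\|$. Since $P^*r=0$, we may replace $m^2$ in $v_1$ by $m^2(s,y)-m^2(s,0)$, which gives
$$\|m^{-1}\nabla v_1\|+\alpha^{1/2}\|m^{-1}v_1\|_\Gamma\lesssim b^{-1}\|m\nabla r\|.$$
Taking real parts and using (\ref{perp}) and (\ref{aa}), we arrive at
\begin{equation}\label{rr}
\tfrac14\|m\nabla r\|^2-\lambda\|mr\|^2\le C\big(\|mr\|^2+\|m^{-1}f\|^2\big).
\end{equation}
This proves the claim for $\lambda\le-C-1$.

Suppose that it fails for bounded $\lambda$. Then there is a sequence along which $\alpha\to\infty$, $\lambda$ converges, $\|mw\|=1$ and $\|m^{-1}f\|\to0$. Now $k\asymp b$, so by (\ref{perp})--(\ref{rr}) the functions $w$ are bounded in $H^1_{\rm loc}$ and their traces on $\Gamma$ tend to zero. If $\chi\in C_0^\infty$ equals one near $\bar\Lambda$, then
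$$(1-\chi)w=G_\Sigma\big((1-\chi)f+[\Delta,\chi]w\big).$$
By (\ref{green}), $mG_\Sigma m\to mG_Dm$ in the Hilbert--Schmidt norm, where $G_D$ is the Dirichlet Green function of $\R^2\setminus\Sigma$. Thus a subsequence of $mw$ converges in norm to some $mw_\infty\ne0$.

The function $w_\infty$ solves the homogeneous Dirichlet problem in the two components of $\R^2\setminus\Gamma$, and it equals $G_D[\Delta,\chi]w_\infty$ near infinity. If the limiting energy is nonpositive, $w_\infty$ decays and vanishes by the maximum principle. Otherwise its flux is zero, and it vanishes by Rellich's lemma, applied after odd reflection in $\Sigma$, and analyticity. This is a contradiction.
\end{proof}

\begin{lemma}\label{mourre}
Under (a3) there is $\lambda_0$ such that $\|m(H-\lambda-i0)^{-1}m\|\lesssim\lambda^{-1/2}$ for all $\lambda\ge\lambda_0$ and all $\alpha$.
\end{lemma}

\begin{proof}
We apply Mourre's differential inequality \cite{Mo} to a flow that preserves $\Gamma$. By (a3) there are Cartesian coordinates in which both components $\dot\gamma_i$ are bounded below by a positive constant. Take a smooth $g(s)$, linear for large $|s|$, with $g'>0$ and $|g\ddot\gamma_i/\dot\gamma_i|\le g'/10$; on $[-S,S]$ a steep exponential will do. Define $X=(X_1(x_1),X_2(x_2))$ by $X_i(\gamma_i(s))=g(s)\dot\gamma_i(s)$.

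This field is tangent to $\Gamma$. The matrix $DX$ is diagonal and uniformly positive, and on $\Gamma$ its entries lie between $0.9g'$ and $1.1g'$. Hence the function $c=\operatorname{div}X-g'$ on $\Gamma$ extends to $\R^2$, with bounded derivatives, in such a way that $c$ and $2DX-c$ are uniformly positive.

Let $\mathcal A=\frac1{2i}(X\cdot\nabla+\nabla\cdot X)$. Its unitary group preserves $H^1$, and differentiation of $\mathfrak a$ along it gives
$$i[H,\mathcal A]=-2\nabla\cdot DX\nabla-\tfrac12\Delta\operatorname{div}X-\alpha c\,\delta_\Gamma=\operatorname{Re}\,c(H-\lambda)+B .$$
Here $B=-\nabla\cdot(2DX-c)\nabla+\lambda c+W_1$, with a smooth bounded $W_1$ independent of $\alpha$ and $\lambda$. For large $\lambda$ we have $B\asymp-\Delta+\lambda$, and the forms $[B,\mathcal A]$ and $cB$ are uniformly bounded with respect to $B$.

Let $\operatorname{Re}z=\lambda$, $\operatorname{Im}z>0$ and $t>0$. Put $R_t=(H-z-itB)^{-1}$, $w=R_tf$, $\tilde w=R_t^*f$ and $F(t)=(f,w)$. Then
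$$\operatorname{Im}z\,\|w\|^2+t(w,Bw)\le|F|,$$
and likewise for $\tilde w$. In particular $|F|\lesssim\|f\|^2/(t\lambda)$. Into $F'=i(\tilde w,Bw)$ we insert
$$B=i[H-z-itB,\mathcal A]-t[B,\mathcal A]-\operatorname{Re}\,c(H-\lambda)$$
and use $(H-\lambda)w=f+i(\operatorname{Im}z+tB)w$ and its analogue for $\tilde w$. The result is
$$|F'|\lesssim|F|+\|\la x\ra f\|\,(|F|/t)^{1/2}.$$
Integrating from $t=\lambda^{-1/2}$ down to zero we get $|F(0)|\lesssim\lambda^{-1/2}\|\la x\ra f\|^2$. Polarization completes the proof.
\end{proof}

\section{An approximate solution}\label{s4}

\subsection{The transverse problem}

In the variable $Y=by$, the term $k^2J^{-2}\approx k^2-2k^2\kappa y$ acts as a constant field of strength
$$\beta(s)=2\kappa(s)/\theta,\qquad\theta=b^3/k^2 .$$
We first regard $\beta$ as a small real parameter. Put $\Ci=\Bi+i\Ai$. We use the standard asymptotic series of the Airy functions, which may be differentiated termwise, and the identity
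$$|\Ci(\zeta)|^2=\pi^{-3/2}\int_0^\infty t^{-1/2}\e^{\zeta t-t^3/12}\,\dd t,\qquad\zeta\in\R,$$
see \cite{Ol,VS}. For large $\zeta$, the product $2\pi\zeta^{1/2}\Ai\,\Bi=1+\frac5{32}\zeta^{-3}+\dots$ is a smooth function of $\zeta^{-3}$. By the implicit function theorem, the equation
\begin{equation}\label{pdef}
2\pi\Ai(\zeta_0)\Bi(\zeta_0)=|\beta|^{1/3},\qquad\zeta_0=|\beta|^{-2/3}p^2,
\end{equation}
therefore defines a smooth even function $p(\beta)=1+\frac5{32}\beta^2+O(\beta^4)$ near zero. We extend it to a bounded real function on $\R$; the extension will not matter.

With $\zeta=|\beta|^{-2/3}(p^2-\beta Y)$ let
$$\varphi(\beta,Y)=\begin{cases}\Ci(\zeta)/\Ci(\zeta_0),&\beta Y\ge0,\\ \Ai(\zeta)/\Ai(\zeta_0),&\beta Y\le0,\end{cases}\qquad\rho(\beta)=\frac{2\Ai(\zeta_0)}{\Ci(\zeta_0)},$$
and let $\varphi(0,Y)=\e^{-|Y|}$, $\rho(0)=0$.

\begin{lemma}\label{stark}
For small $|\beta|$ the following holds.

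\noindent (i) $(-\partial_Y^2-2\delta(Y)-\beta Y+p^2)\varphi=-i\rho\,\delta(Y)$. Moreover, $\rho=\e^{-4/(3|\beta|)}(1+O(\beta))$ and $|\partial_\beta^l\rho|\le C_l|\beta|^{-2l}|\rho|$.

\noindent (ii) $\varphi$ has no zeros, and $|\partial_\beta^l\varphi|+|\partial_\beta^l\partial_Y\varphi|\le C_l\la Y\ra^{C(l+1)}|\varphi|$.

\noindent (iii) $|\varphi|$ decreases away from $Y=0$. We have $|\varphi|\le\e^{-|Y|/2}$ if $\beta Y\le\frac12$, and $|\varphi|^2\lesssim|\beta|^{-1/3}|\rho|$ if $\beta Y\ge p^2$.
\end{lemma}

\begin{proof}
By the Wronskian relation and (\ref{pdef}), the jump of $\partial_Y\varphi$ at zero is $-|\beta|^{1/3}/(\pi\Ai\,\Ci)=-2+i\rho$. Together with the asymptotic series this gives (i).

Put $\phi(\zeta^{-3/2})=\zeta^{-1/2}\Ci'(\zeta)/\Ci(\zeta)$ and $\phi(-\zeta^{-3/2})=-\zeta^{-1/2}\Ai'(\zeta)/\Ai(\zeta)$ for $\zeta>0$. The two asymptotic series match, so $\phi$ is smooth across zero, with $\phi(0)=1$. For $\pm Y>0$ and $\beta Y\le\frac12$,
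$$\partial_Y\varphi/\varphi=\mp(p^2-\beta Y)^{1/2}\,\phi\big(\pm\beta(p^2-\beta Y)^{-3/2}\big).$$
This proves (ii) and the exponential bound in that region. If $\beta Y\ge\frac12$, then $|\beta|^{-1}\le2|Y|$, and (ii) follows because all derivatives of $\Ci'/\Ci$ are $O(\la\zeta\ra^{1/2})$. Monotonicity holds since $|\Ci|$ increases on $\R$ and $\Ai$ decreases on $\R_+$. Finally, for $\zeta\le0$ we have $|\varphi|^2\lesssim|\Ci(\zeta_0)|^{-2}\le\pi|\beta|^{-1/3}|\rho|$.
\end{proof}

\subsection{Following the resonance along the wire}

Fix $\eta>0$ much smaller than $\varepsilon$; constants may depend on it. We write $X\lz X'$ if $X\lesssim\alpha^{C\eta}X'$ with an \emph{absolute} constant $C$. A quantity is \emph{negligible} if it is $O(\alpha^{-N})$ for every $N$. We use the Landau--Kolmogorov inequality for the sup norms on an interval of length at least one,
\begin{equation}\label{LK}
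\|F^{(l)}\|\le C_N\big(\|F\|+\|F\|^{1-l/N}\|F^{(N)}\|^{l/N}\big),\qquad l\le N .
\end{equation}
By duality it holds for vector-valued functions too.

Define $\beta_*$ by $\e^{-4/(3\beta_*)}=h\alpha^{3\eta}$, so that $\beta_*\asymp1/\ln\alpha$. Let $s_*$ be the first point with $|\beta(s)|=\beta_*$, or $s_*=\infty$ if there is none. We work on $(-\infty,s_*]$. Since $\theta^{-1}\lesssim\alpha$, (\ref{LK}) and Lemma~\ref{stark} give there
\begin{equation}\label{bder}
|\kappa|\le\theta,\qquad|\beta^{(l)}|\le C_l\min(\alpha^\eta,\theta^{-1}),\qquad|\rho|\lz h .
\end{equation}

Put $L=1/(2\beta_*)$. With $\varphi,p,\rho$ evaluated at $\beta(s)$, set
$$N=\int_{-L}^L\varphi^2\,\dd Y,\qquad\nu=\frac{i(\rho/h+N')}N,\qquad\Xi(s)=\int_{-\infty}^s\Big(\frac{p^2-1}{2h}+\frac\nu2\Big).$$
Lemma~\ref{stark} gives $N=1+O(\beta_*)$. Consequently,
\begin{equation}\label{Xi}
\e^{i\Xi(s)}=\Big(\frac{N(-\infty)}{N(s)}\Big)^{1/2}\exp\int_{-\infty}^s\frac{i(p^2-1)-\rho/N}{2h}
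\end{equation}
is bounded. Define a corrector $q(s,Y)$ by $q(s,0)=0$,
$$\partial_Yq=-\varphi^{-2}\int_Y^{\pm L}\big(\nu\varphi^2-i\partial_s(\varphi^2)\big)\,\dd Y'\quad\text{for }0<\pm Y<L,$$
and $\partial_Yq=0$ for $|Y|>L$. By the choice of $\nu$, the jump of $\partial_Yq$ at zero is $-i\rho/h$. By (\ref{bder}) and Lemma~\ref{stark}(ii),(iii), the functions $\nu$ and $q$ are $\lz1$, and each $s$-derivative costs a factor $\lz1$. Put
$$U=\e^{i\Xi}\varphi\,(1+hq).$$

Let $u_K$ be the solution of $Ku_K=k^2u_K$ equal to $\e^{iks}+\cR_K\e^{-iks}$ on the left and to $\cT_K\e^{iks}$ on the right. Differentiating the Volterra equation for the Jost solution, one sees that $\e^{-iks}u_K$ and all its derivatives in $s$ and $k$ are bounded for bounded $s$ and $k\ge k_0$. Our approximate solution is
$$u=b^{1/2}J^{-1/2}\,\chi_1\chi_2\,u_KU$$
with the following cut-offs. Fix an even $\chi\in C_0^\infty(-2,2)$ equal to one on $[-1,1]$. Let $\chi_2=\chi(\alpha^{-\eta}Y)$ for $|s|\le S$ and $\chi_2=1$ for $|s|\ge S+1$, with a smooth interpolation in between. If $s_*=\infty$, let $\chi_1=1$. Otherwise let $\chi_1(s)$ fall from one to zero between $s_*-\frac12\alpha^{-2\eta}$ and $s_*-\frac14\alpha^{-2\eta}$. In that case (\ref{bder}) implies
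\begin{equation}\label{dead}
h^{-1}\e^{-4/(3|\beta(s)|)}\asymp\alpha^{3\eta}\quad\text{on }[s_*-\alpha^{-2\eta},s_*],
\end{equation}
so $\e^{i\Xi}$ is negligible on $\operatorname{supp}\chi_1'$.

The function $u-\omega^+$ is outgoing. The reflection amplitude of $u$ is $\cR_K$, and its transmission amplitude is
\begin{equation}\label{Tu}
\cT_u=\e^{ik\ell}\cT_K\e^{i\Xi(\infty)}\ \text{ if }s_*=\infty,\qquad\cT_u=0\ \text{ otherwise}.
\end{equation}

To isolate the radiation, take a partition of unity $\sum_j\chi_0(s/h-j)=1$ with $\chi_0\in C_0^\infty(-1,1)$, and put $s_j=jh$. Call $j$ \emph{active} if $s_j\le s_*-\frac15\alpha^{-2\eta}$ and $|\beta(s_j)|\ge\alpha^{-\eta/2}$. For such $j$ let
$$f_j=-b^{5/2}J^{-1/2}\chi_0(s/h-j)\,\chi_1u_K\,1_{\beta Y>0}\,[\partial_Y^2,\chi_2]U .$$
This is a smooth function supported in $|s-s_j|\le h$, $\alpha^\eta\le|Y|\le2\alpha^\eta$, on the outer side of the bend. By Lemma~\ref{stark} and (\ref{bder}),
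\begin{equation}\label{fj}
|f_j|\lz b^{5/2}h^{1/2},\qquad\|f_j\|_{L^1}\lz(bh)^{3/2}=(k/\theta)^{1/2}.
\end{equation}

\begin{lemma}\label{quasi}
We have $(H-\lambda)u=f+\sum_{j\ {\rm active}}f_j$ with $\|m^{-1}f\|\lz kh^{3/16}$. If $k\le2b$, no index is active and $\|m^{-1}f\|\lz k/b$.
\end{lemma}

\begin{proof}
For $|Y|\ge\alpha^\eta$, Lemma~\ref{stark}(iii) shows that $\varphi$ is negligible if $\beta Y\le0$ or $|\beta|\le2\alpha^{-\eta/2}$. Hence the terms with derivatives of $\chi_1\chi_2$ equal $\sum f_j$ up to a negligible, rapidly decaying function. The remaining terms vanish for $|s|\ge S$. They are read off from the identity
\begin{align*}
(\tilde H-\lambda)(u_KU)={}&b^2u_K\big\{(-\partial_Y^2-2\delta-\beta Y+1)U-2ih\partial_sU\big\}\\
&+\big(k^2(J^{-2}-1+2\kappa y)+W+\tfrac14\kappa^2J^{-2}\big)u_KU\\
&-2(J^{-2}u_K'-iku_K)\partial_sU-J^{-2}u_K\partial_s^2U-(\partial_sJ^{-2})\partial_s(u_KU).
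\end{align*}
As $|y|\lz1/b$ and $u$ carries the factor $b^{1/2}$, pointwise bounds suffice. By the definitions of $\Xi$ and $q$, the $\delta$ terms cancel and the braces equal
$$\e^{i\Xi}\big(h(\nu\varphi-2i\partial_s\varphi)1_{|Y|>L}+h^2(\nu q\varphi-2i\partial_s(q\varphi))\big).$$
For $|Y|>L$ we have $|\varphi|\le\e^{-L/2}\lz h^{3/16}$, so the first line is $\lz kh^{3/16}$. The second line is $\lz kh+1/b$. For the third, note that $|J^{-2}u_K'-iku_K|\lz1+k/b$ and $|\partial_sJ^{-2}|\lz1/b$.

If $k\ge2b$, then (\ref{bder}) gives
$$|\partial_sU|+|\partial_s^2U|\lz1+\min(b^2/k,\,k^3/b^4)\lesssim k^{1/3}.$$
The third line is then $\lz k^{4/3}/b+k^{2/3}\lesssim kh^{1/3}$, where the term $k^{2/3}$ accounts for the contribution $(\Xi')^2U$ to $\partial_s^2U$, which is to be omitted from the preceding display.

If $k\le2b$, then $\beta$ and all its derivatives are $O(h)$, and $\rho$ is negligible. No index is active, and $\nu$, $q$, $\partial_sq$, $\partial_s\varphi$, $\partial_sU$, $\partial_s^2U$ are all $\lz h$. Each line is then $\lz k/b$, and $k/b\lesssim kh^{1/2}$.
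\end{proof}

\section{The radiated wave}\label{s5}

The sum $\sum f_j$ need not be small in the norm $\|\cdot\|_*$ compared with $k$. We shall show that it nevertheless couples only weakly to the guided waves. In this section all indices are active, and we assume that there is at least one. Then $\theta\lz1$, $k\gg b$, and
$$\mu\asymp k,\qquad k-\mu\asymp1/h,\qquad\theta h=b/k,\qquad\theta h^2=1/b,\qquad k\theta^2h^3=1 .$$

Put $d=\alpha^{-3\eta}$, and fix $R$ so that $\Lambda$ and the supports of all $f_j$ lie in $|x|\le R/10$. For $r\in\{d,R\}$ let $G_r(x)=G(x)\chi(|x|/r)$. Then
$$(-\Delta-\lambda)G_r=\delta_0+Q_r,\qquad\operatorname{supp}Q_r\subset\{r\le|x|\le2r\}.$$
Recall that $G=\e^{i\mu|x|}a(\mu|x|)$, where $|a^{(l)}(t)|\le C_l|t|^{-1/2-l}$ for $t\neq0$ in the closed first quadrant.

\subsection{Beams}

Write $\gamma_j,\dot\gamma_j,n_j$ for the values at $s_j$, and put $v_j=(G_R-G_d)*f_j$. With a large absolute constant $C_1$, define the \emph{beam}
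$$B_j=\big\{x:\ d/2\le(x-\gamma_j)\cdot\dot\gamma_j\le3R,\ \ |(x-\gamma_j)\cdot n_j|\le\alpha^{C_1\eta}\theta h\big\}.$$

\begin{lemma}\label{beams}
(i) $G_d*f_j$ is negligible on $\Gamma$.

\noindent(ii) The functions $v_j$ and $k^{-1}Q_d*f_j$ are $\lz\theta^{-1/2}$, and they are negligible outside $B_j$.

\noindent(iii) If $|x|\le4R$ and $l\ge h$, the number of $j$ with $(x-\gamma_j)\cdot\dot\gamma_j\ge d/4$ and $|(x-\gamma_j)\cdot n_j|\le\theta l$ is $\lz l/h$. In particular, each point lies in $\lz1$ beams.
\end{lemma}

\begin{proof}
We integrate over $x'=\gamma(s)+yn(s)$. By (\ref{bder}), within a distance $O(d)$ of $s_j$ the curvature has a fixed sign, say positive, and $\theta\lz|\kappa|$.

(i) Only points $\gamma(t)$ with $|t-s|\lesssim d$ matter. For these, $D=(\gamma(s)-\gamma(t))\cdot n(s)\ge0$ by convexity. As $\zeta\to-\infty$, $\Ci(\zeta)$ is $\exp(\frac{2i}3|\zeta|^{3/2})$ times a symbol. The total phase of the integrand thus has the $y$-derivative
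$$\mu\,\frac{y+D}{|x'-\gamma(t)|}+b(\beta Y-p^2)^{1/2}.$$
Both terms are positive, and the second is at least $\alpha^\eta/y$. Powers of $y\partial_y$ preserve the bounds on each term and on the amplitude. Hence each integration by parts in $y$ gains $\alpha^{-\eta}$.

(ii) The first claim follows from (\ref{fj}). For the second, note that each application of $h\partial_s$ to $\e^{-i\mu s}f_j$ costs a factor $\lz1$. The remaining phase $\Psi=\mu(s+|x-x'|)$ satisfies
$$h\partial_s\Psi=h\mu(1-\cos\vartheta)-h\mu\kappa y\cos\vartheta,$$
where $\vartheta$ is the angle between $x-x'$ and $\dot\gamma(s)$. The first term is $\asymp(\vartheta/\theta h)^2$ and the second is $\lz1$. We have $|\dot\gamma(s)-\dot\gamma_j|\le\theta h$ and $|(x'-\gamma_j)\cdot n_j|\lz\theta h^2$. So if $x\notin B_j$ and $d\le|x-x'|\le2R$, then $|\vartheta|\gtrsim\alpha^{C_1\eta}\theta h$ and $h\partial_s\Psi\gtrsim\alpha^{2C_1\eta}$. Furthermore $\partial_s\vartheta=\pm\kappa+J\sin\vartheta/|x-x'|$, so each application of $h\partial_s$ to $h\partial_s\Psi$ costs a factor $\lz1$, with an exponent independent of $C_1$. Repeated integration by parts in $s$ proves the claim.

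(iii) Divide $[-S,S]$ into $\lz1$ intervals whose length is a small multiple of $d$. On an interval containing one of the points $s_j$ in question, $(x-\gamma)\cdot\dot\gamma\ge d/8$. The derivative $\kappa\,(x-\gamma)\cdot\dot\gamma$ of $(x-\gamma)\cdot n$ therefore has a fixed sign there and modulus $\gtrapprox\theta$. So these points lie in an interval of length $\lz l$.
\end{proof}

\subsection{Crossing the wire}

The next lemma is a quantitative substitute for Sard's theorem. Most beams meet $\Gamma$ at angles much larger than $b/k=\theta h$, and at such angles the wire is almost transparent.

\begin{lemma}\label{cross}
The indices can be divided into good and bad ones so that the number of bad ones is $\lz h^{-3/4}$ and $g=\sum_{\rm good}v_j|_\Gamma$ satisfies $\|\alpha g\delta_\Gamma\|_*\lz kh^{1/32}$.
\end{lemma}

\begin{proof}
\emph{Points of large curvature.} Divide $[-S,S]$ into intervals of length about $\alpha^{-\eta}$. On each, approximate $\kappa$ within $O(\alpha^{-2})\ll\theta$ by a Taylor polynomial whose degree depends only on $\eta$. Let $E$ be the set where this polynomial has modulus at least $\kappa_1=h^{-1/4}\theta$. It is a union of $\lz1$ intervals. Outside $E$ we have $|\kappa|\le2\kappa_1$. On each interval of $E$ the tangent turns monotonically, through a small angle, at a rate at least $\kappa_1/2$.

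Such an arc meets a strip $|x_2|\le w$ in length $\lesssim(w/\kappa_1)^{1/2}$. To see this, treat separately the parts where the vertical component of $\dot\gamma$ has modulus below and above $(w\kappa_1)^{1/2}$. Since $|\kappa|\le\theta$ up to $s_*$, all beams lie in a strip with $w\lz\theta$.

Let $I_t=[t-h\alpha^\eta,t+h\alpha^\eta]$. Call $t$ \emph{exceptional} if $I_t$ meets $E$ and $\gamma(I_t)$ meets this strip. Then $I_t$ meets the part of $E$ lying in the strip or contains an endpoint of $E$. That part consists of $\lz1$ intervals, so the exceptional points have measure $\lz h^{1/8}$.

\emph{Bad indices.} Call $j$ bad if $B_j$ contains a point $\gamma(t)$, $t\notin E$, at which the lines spanned by $\dot\gamma(t)$ and $\dot\gamma_j$ make an angle less than $h^{1/4}\theta$. Cover the relevant bounded part of $\R\setminus E$ by $\lz h^{-1/2}$ of its subintervals, each of length at most $h^{1/2}$. If $t$ lies in the one with centre $t_0$, then
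$$|(\gamma(t_0)-\gamma_j)\cdot n_j|\lz\theta h+h^{1/4}\theta h^{1/2}+\kappa_1h\lesssim\theta h^{3/4}.$$
By Lemma~\ref{beams}(iii) each interval accounts for $\lz h^{-1/4}$ bad indices. This gives the stated count.

\emph{Good indices.} Lemma~\ref{beams} and (\ref{schur}) give $|g|+|\alpha\mathcal Sg|\lz\theta^{-1/2}$. The support of $g$ is bounded, and up to negligible errors only $t'\in I_t$ contribute to $\mathcal Sg(t)$.

Let $t$ be non-exceptional, and let $j$ be a good index such that $B_j$ meets $\gamma(I_t)$. Then $I_t\cap E=\emptyset$, and the tangent turns by $\lz\theta h^{3/4}$ on $I_t$. Hence the lines spanned by $\dot\gamma(t)$ and $\dot\gamma_j$ make an angle $\vartheta_j\gtrsim h^{1/4}\theta$, and
\begin{equation}\label{offset}
|(\gamma(t')-\gamma_j)\cdot n_j|\lz h(\theta+\vartheta_j),\qquad t'\in I_t .
\end{equation}
Fix $x'\in\operatorname{supp}f_j$. The $t'$-integral in $\mathcal Sv_j(t)$ has the phase
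$$\Psi=\mu|\gamma(t)-\gamma(t')|+\mu|\gamma(t')-x'| .$$
The first of these chords makes an angle $\lesssim\kappa_1|t-t'|\ll\vartheta_j$ with the tangent line at $t'$. By (\ref{offset}), the second makes an angle $\asymp\vartheta_j$ with it. On either side of $t$ we therefore have
$$|\Psi'|\gtrsim\mu\vartheta_j^2,\qquad|\Psi''|\lz\mu\vartheta_j(\kappa_1+\vartheta_j)\lesssim\mu\vartheta_j^2/h .$$
The amplitude is $\lz k^{-1}|t-t'|^{-1/2}$, and its derivative is $\lz k^{-1}|t-t'|^{-3/2}$. Integrating by parts once in the region $|t-t'|\ge(\mu\vartheta_j^2)^{-1}$, we bound the integral by $\lz k^{-3/2}/\vartheta_j$. With (\ref{fj}) this gives
$$|\alpha\mathcal Sv_j(t)|\lz\theta^{-1/2}\,\theta h/\vartheta_j .$$
By (\ref{offset}) and Lemma~\ref{beams}(iii), there are $\lz1+\vartheta/\theta$ such indices with $\vartheta_j\in[\vartheta,2\vartheta]$. Dyadic summation yields $|\alpha\mathcal Sg(t)|\lz\theta^{-1/2}h^{3/4}$.

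Adding the exceptional points, we get $\|\alpha\mathcal Sg\|\lz\theta^{-1/2}h^{1/16}$. Lemma~\ref{trace} and $b^3/\theta=k^2$ complete the proof.
\end{proof}

\begin{lemma}\label{rad}
There is a source $F$, supported in $|x|\le3R$, such that $\|F\|_*\lz kh^{1/32}$ and $\la\sum f_j-F,\psi^\pm\ra$ is negligible.
\end{lemma}

\begin{proof}
Testing $(H-\lambda)\psi^\pm=0$ with $G_r*f_j\in C_0^\infty$ we get
$$\la f_j,\psi^\pm\ra=\la\alpha(G_r*f_j)\delta_\Gamma-Q_r*f_j,\psi^\pm\ra .$$
We use $r=R$ for the good indices and $r=d$ for the bad ones. Put $f_\infty=\sum_{\rm good}Q_R*f_j$. Since $\psi^\pm=\omega^\pm+G_\Sigma V\psi^\pm$, we obtain $\la\sum f_j,\psi^\pm\ra=\la F,\psi^\pm\ra-\la f_\infty,\omega^\pm\ra$ with
$$F=\alpha g\delta_\Gamma+\alpha\sum_j(G_d*f_j)\delta_\Gamma-\sum_{\rm bad}Q_d*f_j-VG_\Sigma f_\infty .$$
The first term was estimated in Lemma~\ref{cross}, and the second is negligible. Each beam has area $\lz\theta h$, so by Lemma~\ref{beams} the squared $L^2$ norm of the third term is $\lz k^2\theta^{-1}\cdot\theta h\cdot h^{-3/4}=k^2h^{1/4}$.

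For the fourth term, consider $\int Q_R(x-x')G_\Sigma(x,y)\,\dd x$ with $|x'|,|y|\le R/10$. In (\ref{green}) we may drop the part $t\ge R/10$ of the integral and cut off the last term smoothly to $|x_2|\le R/2$, with exponentially small errors. The phase of each remaining term then increases radially on the support of the integrand, and so does $\mu|x-x'|$, at a rate $\asymp k$. The field $x\cdot\nabla$ is tangent to $\Sigma$, and its powers applied to $\e^{-b|x_2|}$ give bounded functions. Radial integration by parts shows that the integral is negligible.

Finally, in $Q_R*\omega^\pm$ the phase $\mu|x|\mp kx_1$ has an $x_1$-derivative of modulus $\gtrsim1/h+\mu x_2^2$, and its higher $x_1$-derivatives are $O(\mu x_2^2)$. Each integration by parts in $x_1$ gains $h$, so $\la f_\infty,\omega^\pm\ra$ is negligible.
\end{proof}

\section{The S-matrix at strong coupling}\label{s6}

With $p$ from (\ref{pdef}), define the phase shift and the damping by
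$$\Phi=\frac{\alpha^2}{8k}\int_\R\Big(p\big(16k^2\kappa(s)/\alpha^3\big)^2-1\Big)\dd s,\qquad
\cD=\frac{\alpha^2}{8k}\int_\R\exp\Big(-\frac{\alpha^3}{12k^2|\kappa(s)|}\Big)\dd s ,$$
the last integrand being zero where $\kappa=0$. We can now state the main result. The amplitudes for incidence from the right are obtained by reversing the curve.

\begin{theorem}\label{main}
Assume (a2), and fix $k_0>0$ and $\varepsilon\in(0,1)$. For large $\alpha$ there is a set $\mathcal N_\alpha\subset(\alpha/2,\infty)$, meeting every unit interval in measure at most $\alpha^{-\varepsilon/100}$, such that
\begin{align*}
\cT&=\e^{ik\ell}\,\cT_K(k)\,\e^{i\Phi-\cD}+O\Big(\alpha^{-\varepsilon/100}+\frac{\cD\,\e^{-\cD/2}}{\ln\alpha}\Big),\\
\cR&=\cR_K(k)+O(\alpha^{-\varepsilon/100})
\end{align*}
uniformly in $k\in[k_0,\alpha^{2-\varepsilon}]\setminus\mathcal N_\alpha$. If (a3) holds, one can take $\mathcal N_\alpha=\emptyset$.
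\end{theorem}

\begin{proof}
If $s_*=\infty$, then (\ref{Xi}), (\ref{Tu}) and Lemma~\ref{stark}(i) give
$$\cT_u=\e^{ik\ell}\cT_K\exp\big(i\Phi-\cD(1+O(\beta_*))\big).$$
If $s_*<\infty$, then $\cT_u=0$, while $\cD\gtrsim\alpha^\eta$ by (\ref{dead}). In both cases $\cT_u$ has the asserted form. Applying (\ref{recip}) to the outgoing function $\psi^+-u$, we find
\begin{equation}\label{err}
\cT-\cT_u=\frac1{2ik}\Big\la f+\sum f_j,\psi^-\Big\ra,\qquad\cR-\cR_K=\frac1{2ik}\Big\la f+\sum f_j,\psi^+\Big\ra .
\end{equation}
By Lemma~\ref{rad} we may replace $\sum f_j$ by $F$; we put $F=0$ if no index is active. We distinguish three cases.

Suppose first that $\lambda\le0$, or that (a3) holds and $k\le2b$. Lemmata~\ref{low}, \ref{mourre} and \ref{quasi} give $\|m(\psi^+-u)\|\lz k/b$. Hence $\|m\psi^+\|\lz1$, and by symmetry $\|m\psi^-\|\lz1$. The errors (\ref{err}) are then $\lz1/b\lesssim h^{1/2}$.

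Suppose next that (a3) holds and $k\ge2b$. With a step $\chi_-$ supported to the left of the deformation,
$$\psi^+=\chi_-\omega^+-(H-\lambda-i0)^{-1}[H,\chi_-]\omega^+ .$$
Lemma~\ref{mourre} gives $\|m\psi^+\|\lesssim1$, and similarly for $\psi^-$. Let $v=\chi(|x|/4R)\psi^\pm$. The trace inequality $\alpha\|w\|_\Gamma^2\le\frac12\|\nabla w\|^2+C\alpha^2\|w\|^2$ and the equation show that $\nabla\psi^\pm$ is $O(k)$ in $L^2_{\rm loc}$. Thus $\|(H-\lambda-ik)v\|\lesssim k$, and $|\la F,\psi^\pm\ra|=|\la F,v\ra|\lesssim\|F\|_*$. The errors (\ref{err}) are $\lz h^{1/32}$.

Finally, let $\Gamma$ be general and let $k$ run through a unit interval $I\subset[b,\infty)$. We choose $\beta_*$, $s_*$, $L$, the cut-offs, the partition of unity, and the active and good indices at one point of $I$, and keep them fixed. The estimates of Secs.~\ref{s4} and \ref{s5} hold throughout $I$, because $h$, $\theta$ and $\beta$ change only by factors $1+O(1/k)$. The source $F_k=f+F$ is then smooth in $k$, and $\|F_k\|_*\lz kh^{1/32}$.

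The phases in $F_k$ are $\Xi$ and bounded multiples of $k$ and $\mu$, and $\mu$ occurs only when $k\gg b$. Each $k$-derivative of the phase factors, and by Lemma~\ref{stark} of the other factors, costs $\lz1$. Thus $\|\partial_k^lF_k\|_*\le C_l\alpha^{C+C\eta l}$. Inequality (\ref{LK}) with a large $N$ gives $\|\partial_kF_k\|_*\lz kh^{1/32}$. By Lemma~\ref{mean}, the errors (\ref{err}) are $\lz h^{1/32}$ in $L^2(I)$.

For small enough $\eta$, a bound $\lz h^{1/32}$ implies $O(\alpha^{-\varepsilon/64})$. This settles the first two cases. In the third, let $\mathcal N_\alpha$ be the set of $k\in(b,\alpha^{2-\varepsilon}]$ at which one of the errors exceeds $\alpha^{-\varepsilon/100}$. By Chebyshev's inequality, its measure in a unit interval is $O(\alpha^{-\varepsilon/32+\varepsilon/50})=o(\alpha^{-\varepsilon/100})$.
\end{proof}

\begin{corollary}\label{cor}
Let $\alpha\to\infty$ and $k=k(\alpha)\in[k_0,\alpha^{2-\varepsilon}]\setminus\mathcal N_\alpha$.

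\noindent (i) If $k^3/\alpha^4\to t\in[0,\infty)$, then
$$\e^{-ik\ell}\cT-\cT_K(k)\exp\Big(10\,it\int\kappa^2\,\dd s\Big)\to0,\qquad\cR-\cR_K(k)\to0 .$$

\noindent (ii) Put $k_c=\big(\alpha^3/(6\|\kappa\|_\infty\ln\alpha)\big)^{1/2}$. Then
$$|\cT|^2+|\cR|^2\to\begin{cases}1&\text{if }k\le(1-\varepsilon)k_c,\\0&\text{if }k\ge(1+\varepsilon)k_c.\end{cases}$$
\end{corollary}

\begin{proof}
Write $k=ak_c$. Then $\cD\lesssim a^{-1}(\alpha\ln\alpha)^{1/2}\alpha^{-1/(2a^2)}$, which tends to zero uniformly in $a\le1-\varepsilon$. This gives the first half of (ii). It also gives (i), because $p^2-1=\frac5{16}\beta^2+O(\beta^4)$ implies $\Phi=10k^3\alpha^{-4}\int\kappa^2+O(k^7\alpha^{-10})$.

For $a\ge1+\varepsilon$, restrict the integral in $\cD$ to the set where $|\kappa|\ge\|\kappa\|_\infty/(1+\varepsilon)$. We get $\cD\gtrsim\alpha^{1/2-1/(2+2\varepsilon)}$ if $k\le\alpha^{3/2}$, and $\cD\gtrsim\alpha^2/k\ge\alpha^\varepsilon$ otherwise. Hence $\cT\to0$. Also $\cR_K(k)\to0$, since $k\to\infty$.
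\end{proof}

\section{Concluding remarks}

For a fixed $k$, Corollary~\ref{cor}(i) is Conjecture~4.1 of \cite{EK} for $C^\infty$ curves; the factor $\e^{ik\ell}$ only converts the coordinate $x_1$ into arc length. The convergence is uniform on the whole range $k_0\le k\le\alpha/2$ for every such curve, with no exceptional energies.

As $k$ grows further, the particle meets four regimes. For $k\ll\alpha^{4/3}$ it is governed by $K$. From there up to $k_c$ it still follows the wire, but with the additional phase $\Phi$. Between $k_c$ and $\alpha^{2-\varepsilon}$ the flux identity of Theorem~\ref{all} shows that it is radiated into the plane. For $k\gg\alpha^2$ it flies across the deformation and is recaptured, so that $\cT\to1$ by Remark~\ref{born}. In this last regime $\Phi$ and $\cD$ tend to zero, and (\ref{intro}) would predict $\e^{ik\ell}$ with $\ell>0$. The exponent $2$ in Theorem~\ref{main} is therefore optimal.

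Several questions remain open. We have not treated the crossover $\alpha^{2-o(1)}\le k\lesssim\alpha^2$ or the limit $k\to0$, and we have not tried to optimize the error exponents or the smoothness of $\Gamma$. We also do not know whether $\mathcal N_\alpha$ can be taken empty without (a3). A strongly folded wire encloses cavities which may support narrow resonances at positive energies, and our argument controls their effect only on average.

\end{document}
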